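\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf A local integrable semi-discretization of the massive Thirring system in laboratory coordinates and its convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The published integrable semi-discretizations of the massive Thirring system carry their initial data on a characteristic line. We construct one for the Cauchy problem in laboratory coordinates. It is an explicit Hamiltonian system with a five-point stencil and no auxiliary variables. It has a Lax pair, it is Liouville integrable on periodic lattices, and its solutions are global. As the lattice spacing tends to zero, the solutions converge to those of the continuous system on every bounded time interval, for all square-integrable initial data. The convergence is of second order for data in $H^3$.
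\end{abstract}

\section{Introduction}

The aim of this paper is to discretize in space, without losing integrability, the Cauchy problem for the massive Thirring model (MTM) \cite{Thirring},
\begin{equation}\label{MTM}
\left\{\begin{array}{l}
i(u_t+u_x)+v=|v|^2u,\\
i(v_t-v_x)+u=|u|^2v,
\end{array}\right.
\qquad (u,v)|_{t=0}=(u_0,v_0).
\end{equation}
Candy \cite{Candy} proved that this problem is globally well-posed in $H^s(\mathbb{R})$ for every $s\geq0$. In particular, $H^s$ data give a solution in $C(\mathbb{R};H^s)$, the $L^2$ norm is conserved, and the solution map is continuous from $L^2$ to $C([-T,T];L^2)$ for every $T$. The system is the compatibility condition of $-2i\phi_x=L\phi$ and $-2i\phi_t=A\phi$, where \cite{KM}
\begin{align}
L&=\frac12\left(\lambda^2-\lambda^{-2}+|u|^2-|v|^2\right)\sigma_3+
\begin{bmatrix}0&\lambda v+\lambda^{-1}u\\ \lambda\bar v+\lambda^{-1}\bar u&0\end{bmatrix},\label{L}\\
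A&=\frac12\left(\lambda^2+\lambda^{-2}-|u|^2-|v|^2\right)\sigma_3+
\begin{bmatrix}0&\lambda v-\lambda^{-1}u\\ \lambda\bar v-\lambda^{-1}\bar u&0\end{bmatrix},\label{A}
\end{align}
and $\sigma_1,\sigma_2,\sigma_3$ denote the Pauli matrices.

Integrable lattice versions of the MTM were first found in characteristic coordinates, by Nijhoff, Capel and Quispel \cite{NCQ}. Further semi-discrete and fully discrete systems in these coordinates are due to Tsuchida \cite{T15,T24} and to Chen and Feng \cite{CF}.

Joshi and Pelinovsky \cite{JP} coupled a B\"acklund--Darboux matrix to the laboratory time flow, and Xu and Pelinovsky \cite{XP} found the solitons of the resulting lattice. That lattice consists of one evolution equation and two difference constraints, whose solution is nonlocal. Its continuum limit is the system satisfied by $u(x,t-x)$ and $v(x,t-x)$. The lattice sites therefore lie on a characteristic of (\ref{MTM}), and only one of the two fields can be prescribed initially.

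Tsuchida \cite{T25} pointed out that the coordinates of \cite{JP} are not the laboratory ones, and he gave a system without auxiliary variables in essentially the same coordinates. He describes the laboratory problem as long-standing. He also remarks that he can construct a laboratory discretization with auxiliary variables, which he finds cumbersome and does not display. To our knowledge, no explicit integrable semi-discretization of the Cauchy problem (\ref{MTM}) has been published, and convergence of general solutions has not been proved for any of the lattices above.

The present paper gives such a semi-discretization and proves its convergence. Both fields are dynamical, the equations are local and rational, and there are no constraints. Convergence holds for data of any size in the scaling-critical space $L^2$, and for any $L^2$-convergent approximation of the data.

The algebraic tools are classical. Our one-site Lax matrix is the matrix of \cite{T15,JP}, up to a scalar factor and changes of variables. We treat it as the Lax matrix of a classical XXZ spin \cite{Sklyanin,FT} and let its parameters alternate along the chain, as in the light-cone lattices of \cite{FR,DdV}. A related quantum lattice Lax operator for the bosonic MTM, built from two $q$-oscillators, was given by Basu-Mallick and Kundu \cite{BK}. We obtain a local Hamiltonian from the points where the Lax matrix has rank one, following Izergin and Korepin \cite{IK}.

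The convergence proof uses a gauge transformation that removes the cubic terms of (\ref{MTM}). Integrating factors of this kind are familiar in the continuous theory \cite{Candy,ST}. The new point is an exact lattice identity for the gauged field (Lemma \ref{lem-flux}), which makes possible a relative entropy argument in the manner of Dafermos \cite{Dafermos}.

Section \ref{sec-2} states the results, Section \ref{sec-3} proves them, and Section \ref{sec-4} discusses their scope.

\section{Main result}\label{sec-2}

Let $0<h\leq\frac12$, and put $c=\sqrt{1-h^2}$, $x_j=jh$ and $s_j=(-1)^j$. The unknown $\psi_j(t)$ approximates $u(x_j,t)$ for even $j$ and $v(x_j,t)$ for odd $j$. In terms of $w_j=\sqrt{h/2}\,\psi_j$, define
\begin{equation}\label{tau}
\tau_j=1+ics_j\left(|w_j|^2+w_{j+1}\bar w_{j-1}\right)
-h\left(w_{j+1}\bar w_j+w_j\bar w_{j-1}\right)+w_{j+1}|w_j|^2\bar w_{j-1}.
\end{equation}
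The semi-discrete MTM system is
\begin{equation}\label{DMTM}
4ih\frac{dw_j}{dt}=(1+|w_j|^4)\frac{\partial K}{\partial\bar w_j},
\qquad K=\sum_j\log\frac{|\tau_j|^2}{(1+|w_j|^4)^2}.
\end{equation}
Written out, it reads
\begin{align*}
\frac{4ih\,\dot w_j+4|w_j|^2w_j}{1+|w_j|^4}
={}&\frac{(|w_{j+1}|^2-ics_j)w_{j+2}-hw_{j+1}}{\tau_{j+1}}
+\frac{(|w_{j-1}|^2+ics_j)w_{j-2}-hw_{j-1}}{\bar\tau_{j-1}}\\
&+\frac{(w_{j+1}\bar w_{j-1}+ics_j)w_j-hw_{j+1}}{\tau_j}
+\frac{(\bar w_{j+1}w_{j-1}-ics_j)w_j-hw_{j-1}}{\bar\tau_j}.
\end{align*}

The variable $w$ is a coordinate on the sphere
$$
\mathbb{S}=\{(z,\theta)\in\mathbb{C}\times[0,\pi/2]:\ 2|z|^2=\sin2\theta\},
\qquad \theta=\arctan|w|^2,\quad z=w\cos\theta,
$$
on which $w=\infty$ is the regular point $(0,\pi/2)$. We give $\mathbb{S}$ the nondegenerate Poisson bracket
\begin{equation}\label{bracket}
\{z,\theta\}=-iz,\quad\{z,\bar z\}=-i\cos2\theta,
\qquad\text{equivalently}\qquad\{w,\bar w\}=-i(1+|w|^4).
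\end{equation}
Variables at different sites commute. Then (\ref{DMTM}) is the flow of the Hamiltonian $H=K/(4h)$. Put
$$
\Delta_j=|\tau_j|^2\cos\theta_{j-1}\cos^2\theta_j\cos\theta_{j+1},\qquad
K_\pm=\sum_{s_j=\pm1}\log\Delta_j,\qquad Q=\sum_j\theta_j,
$$
so that $K=K_++K_-$. We shall see that $\Delta_j$ is smooth on $\mathbb{S}^3$. The phase space on the infinite lattice is the set of states with finite charge and energy,
$$
\mathcal{M}=\{(z,\theta)\in\mathbb{S}^{\mathbb{Z}}:\ Q<\infty,\ \Delta_j>0\text{ for all }j\}\subset\ell^2\times\ell^1.
$$

To write the Lax operators, let $\kappa=\sqrt{h/(1+c)}$ and $\mu_j=\kappa\lambda^{-s_j}$. The spatial operator is
\begin{equation}\label{N}
N_j(\lambda)=\begin{bmatrix}
\mu_j^{-1}e^{is_j\theta_j}-is_j\mu_je^{-is_j\theta_j}&2iz_j\\
2i\bar z_j&\mu_j^{-1}e^{-is_j\theta_j}+is_j\mu_je^{is_j\theta_j}
\end{bmatrix}.
\end{equation}
Next, let $\nu_j=e^{-i\pi/4}\kappa^{-s_j}$, $\omega_j=e^{-i\pi s_j/4}$, and
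$$
B_j=\begin{bmatrix}1+ics_j|w_j|^2&ih\bar\omega_jw_j\\ ih\bar\omega_j\bar w_j&c-is_j|w_j|^2\end{bmatrix},\qquad
Y_j=\frac1{\tau_j}\begin{bmatrix}1\\ i\omega_j\bar w_{j-1}\end{bmatrix}
\begin{bmatrix}1&i\omega_jw_{j+1}\end{bmatrix}.
$$
For a $2\times2$ matrix $Z$, define
\begin{equation}\label{R}
R_{\lambda,\nu}(Z)=\frac{\lambda^2+\nu^2}{\lambda^2-\nu^2}\,\frac{Z_{11}-Z_{22}}{2}\,\sigma_3
+\frac{2\lambda\nu}{\lambda^2-\nu^2}\begin{bmatrix}0&Z_{12}\\ Z_{21}&0\end{bmatrix}.
\end{equation}
The temporal operator is
\begin{equation}\label{P}
P_j(\lambda)=P_j^\circ(\lambda)+\sigma_2\overline{P_j^\circ(\bar\lambda)}\sigma_2,\qquad
P_j^\circ=-\frac1{4h}\left[R_{\lambda,\nu_j}(Y_jB_j)+R_{\lambda,\nu_{j-1}}(B_{j-1}Y_{j-1})\right].
\end{equation}

\begin{theorem}[Integrability]\label{th-1}
The system (\ref{DMTM}) is equivalent to the compatibility condition
\begin{equation}\label{ZC}
\frac{dN_j}{dt}=P_{j+1}N_j-N_jP_j
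\end{equation}
of the Lax equations $\phi_{j+1}=N_j\phi_j$ and $\dot\phi_j=P_j\phi_j$. On a periodic lattice with $2n$ sites, write $\tr(N_{2n-1}\cdots N_0)=\sum_{|k|\leq n}\Lambda_k\lambda^{2k}$. Then the $2n$ real functions $Q$ and $\Lambda_k$, $|k|<n$, are conserved, are in involution, and have independent differentials on an open dense subset of $\mathbb{S}^{2n}$.
\end{theorem}

\begin{theorem}[Global solutions]\label{th-2}
Every initial state in $\mathcal{M}$ gives a unique solution of (\ref{DMTM}) in $C^1(\mathbb{R};\ell^2\times\ell^1)$ with values in $\mathcal{M}$. It conserves $Q$, $K_+$ and $K_-$. There is an absolute constant $C_0$ such that
\begin{equation}\label{lower}
\Delta_j(t)\geq\exp(K-3C_0Q)\qquad\text{for all }j\in\mathbb{Z},\ t\in\mathbb{R}.
\end{equation}
\end{theorem}

To compare with (\ref{MTM}), let $I_j=[x_{j-1},x_{j+1})$. Define step functions by $u^h=\psi_j$ on $I_j$ for even $j$, and $v^h=\psi_j$ on $I_j$ for odd $j$.

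\begin{theorem}[Convergence]\label{th-3}
Let $(u,v)$ be the solution of (\ref{MTM}) with $(u_0,v_0)\in L^2(\mathbb{R})$, and let $T>0$.
\begin{itemize}
\item[(a)] Take any lattice data with $(u^h,v^h)(0)\to(u_0,v_0)$ in $L^2$ as $h\to0$, for instance the cell averages. For all small $h$ these data lie in $\mathcal{M}$, every $\psi_j(t)$ is finite for $|t|\leq T$, and
$$
\lim_{h\to0}\ \sup_{|t|\leq T}\|(u^h,v^h)(t)-(u,v)(t)\|_{L^2}=0.
$$
\item[(b)] Suppose $(u_0,v_0)\in H^3(\mathbb{R})$. Let $\psi_j^*(t)$ be $u(x_j,t)$ for even $j$ and $v(x_j,t)$ for odd $j$, and take $\psi_j(0)=\psi_j^*(0)$. Then, for all small $h$ and with $C$ independent of $h$,
$$
\sup_{|t|\leq T}\Big(h\sum_j|\psi_j(t)-\psi_j^*(t)|^2\Big)^{1/2}\leq Ch^2.
$$
\end{itemize}
\end{theorem}

No change of the coordinates $(x,t)$ is involved in this limit. The Lax operators also reduce to the laboratory pair (\ref{L})--(\ref{A}). Indeed, inserting samples of smooth fields in (\ref{N}) and (\ref{P}), and using $\kappa^2=h/2+O(h^3)$, gives for fixed $\lambda\neq0$
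$$
\frac h2N_{j+1}N_j=I+ihL+O(h^2),\qquad P_j=\frac i2A+O(h).
$$

\section{Proof of the main result}\label{sec-3}

Theorem \ref{th-1} is proved in Sections \ref{s-r}--\ref{s-liouville}, Theorem \ref{th-2} in Section \ref{s-global}, and Theorem \ref{th-3} in Sections \ref{s-gauge}--\ref{s-rate}. By the \emph{zero state} we mean $z_j=\theta_j=0$ for all $j$. Near it, the $z_j$ are coordinates and $\theta_j=|z_j|^2+O(|z_j|^6)$.

\subsection{Poisson brackets of the Lax matrix}\label{s-r}

We first verify the trigonometric $r$-matrix relation in the form in which it is needed.

\begin{lemma}\label{lem-r}
Let $N=N_j$. For every constant $2\times2$ matrix $Z$,
\begin{equation}\label{rN}
\{N(\lambda),\tr(ZN(\nu))\}=N(\lambda)\,R_{\lambda,\nu}(ZN(\nu))-R_{\lambda,\nu}(N(\nu)Z)\,N(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
The off-diagonal entries of $N(\lambda)$ are $b=2iz$ and $\tilde b=2i\bar z$. The diagonal entries are
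$$
p=\alpha\lambda e^{i\theta}+\beta\lambda^{-1}e^{-i\theta},\qquad
q=\bar\alpha\lambda e^{-i\theta}+\bar\beta\lambda^{-1}e^{i\theta},
$$
with $(\alpha,\beta)=(\kappa^{-1},-i\kappa)$ for even $j$ and $(\alpha,\beta)=(i\kappa,\kappa^{-1})$ for odd $j$. In both cases $\alpha\bar\beta=i$. Let $p_*,q_*$ be the values of $p,q$ at $\nu$, and put
$$
F=\frac{\lambda^2+\nu^2}{\lambda^2-\nu^2},\qquad G=\frac{2\lambda\nu}{\lambda^2-\nu^2}.
$$
Then $\lambda\partial_\lambda p=Fp-Gp_*$ and $\nu\partial_\nu p_*=Gp-Fp_*$, and the same holds for $q$. From (\ref{bracket}),
\begin{gather*}
\{p,b\}=-b\lambda\partial_\lambda p,\quad\{p,\tilde b\}=\tilde b\lambda\partial_\lambda p,\quad
\{q,b\}=b\lambda\partial_\lambda q,\quad\{q,\tilde b\}=-\tilde b\lambda\partial_\lambda q,\\
\{b,\tilde b\}=4i\cos2\theta=G(pq_*-p_*q),
\end{gather*}
where the last equality uses $\alpha\bar\beta=i$. For the matrix units $Z=E_{11}$ and $Z=E_{21}$, the right side of (\ref{rN}) equals, respectively,
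$$
(Gp-Fp_*)\begin{bmatrix}0&b\\-\tilde b&0\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}-b(Fp-Gp_*)&0\\-G(pq_*-p_*q)&b(Fq-Gq_*)\end{bmatrix}.
$$
These are $\{N(\lambda),p_*\}$ and $\{N(\lambda),b\}$, as required. The cases $E_{22}$ and $E_{12}$ follow by conjugation with $\sigma_1$. This conjugation commutes with $R_{\lambda,\nu}$, and it acts by $p\leftrightarrow q$, $b\leftrightarrow\tilde b$, which preserves the relations among the entries.
\end{proof}

Consider a periodic lattice with $2n$ sites. Let $T_j=N_{j+2n-1}\cdots N_{j+1}N_j$, and let $\Lambda=\tr T_j$, which does not depend on $j$. Lemma \ref{lem-r} with $Z=(N_{j+2n-1}\cdots N_{j+1})(\nu)$ gives
\begin{equation}\label{rT}
\{N_j(\lambda),\Lambda(\nu)\}=N_j(\lambda)\,R_{\lambda,\nu}(T_j(\nu))-R_{\lambda,\nu}(T_{j+1}(\nu))\,N_j(\lambda).
\end{equation}
By the Leibniz rule, $\{T_0(\lambda),\Lambda(\nu)\}=[T_0(\lambda),R_{\lambda,\nu}(T_0(\nu))]$. Taking the trace, we get
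\begin{equation}\label{inv}
\{\Lambda(\lambda),\Lambda(\nu)\}=0.
\end{equation}
Also $\{Q,\Lambda(\lambda)\}=0$. Indeed, $Q$ generates a common rotation of all $z_j$, which conjugates all $N_j$ by the same diagonal matrix.

\subsection{Derivation of the Lax equation (\ref{ZC})}

At $\lambda=\nu_j$ we have $\mu_{j\pm1}=\omega_j$ and $\mu_j=\kappa^2\bar\omega_j$. Using
$$
\omega_j^2=-is_j,\qquad\frac{2\kappa^2}{1+\kappa^4}=h,\qquad\frac{1-\kappa^4}{1+\kappa^4}=c,
$$
we obtain from (\ref{N})
\begin{equation}\label{rank}
N_k(\nu_j)=\frac{2\cos\theta_k}{\omega_j}
\begin{bmatrix}1\\ i\omega_j\bar w_k\end{bmatrix}\begin{bmatrix}1&i\omega_jw_k\end{bmatrix}
\quad(k-j\text{ odd}),\qquad
N_j(\nu_j)=\frac{2\omega_j\cos\theta_j}{h}B_j.
\end{equation}
Multiplying out shows that
\begin{equation}\label{tauB}
\begin{bmatrix}1&i\omega_jw_{j+1}\end{bmatrix}B_j\begin{bmatrix}1\\ i\omega_j\bar w_{j-1}\end{bmatrix}=\tau_j.
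\end{equation}
Every second factor of $T_j(\nu_j)$ has rank one, so the trace factorizes:
\begin{equation}\label{fact}
\Lambda(\nu_j)=\left(\frac4h\right)^n\prod_k\cos\theta_k\prod_{k-j\ \mathrm{even}}\tau_k.
\end{equation}
Hence $K_+=\log|\Lambda(\nu_0)|^2$ and $K_-=\log|\Lambda(\nu_1)|^2$, up to additive constants. By (\ref{inv}), the functions $Q$, $K_\pm$ and $\Lambda(\lambda)$ commute with each other and with $H$.

By (\ref{rank}), $T_j(\nu_j)$ is a scalar multiple of $Y_jB_j$, and $T_{j+1}(\nu_j)$ is a scalar multiple of $B_jY_j$. Both products have trace one by (\ref{tauB}). Therefore
$$
\frac{T_j(\nu_j)}{\Lambda(\nu_j)}=Y_jB_j,\qquad
\frac{T_j(\nu_{j-1})}{\Lambda(\nu_{j-1})}=B_{j-1}Y_{j-1}.
$$
The products $Y_jB_j$ and $B_jY_j$ do not change when any of the three factors in (\ref{tauB}) is rescaled. They are thus regular wherever $\Delta_j>0$, including points where some $w_k=\infty$.

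Divide (\ref{rT}) by $4h\Lambda(\nu)$ and add the results for $\nu=\nu_0$ and $\nu=\nu_1$. This gives
$$
\frac1{4h}\{N_j,\log\Lambda(\nu_0)+\log\Lambda(\nu_1)\}=P_{j+1}^\circ N_j-N_jP_j^\circ.
$$
The bracket is real, and $N_j(\lambda)=\sigma_2\overline{N_j(\bar\lambda)}\sigma_2$. Adding the conjugate identity, we obtain
$$
\{N_j,H\}=P_{j+1}N_j-N_jP_j.
$$
This identity involves only the sites $j-2,\dots,j+2$, so it holds on the infinite lattice as well. The entries of $N_j$ determine $(z_j,\theta_j)$. Hence (\ref{ZC}) is equivalent to Hamilton's equations (\ref{DMTM}).

\subsection{Independence of the conserved quantities}\label{s-liouville}

We have $N_j(-\lambda)=-\sigma_3N_j(\lambda)\sigma_3$. Together with the conjugation symmetry, this shows that $\Lambda$ is a Laurent polynomial in $\zeta=\lambda^2$ with real coefficients. The extreme coefficients are $\Lambda_{\pm n}=2\cos(Q+\pi n/2)$. So every value $\Lambda(\lambda)$ is a function of the $2n$ quantities listed in Theorem \ref{th-1}.

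It suffices to find $2n$ functions of these quantities whose quadratic parts at the zero state are functionally independent. All these functions are even in $z$, so scaling then gives independence at some point near the zero state. Analyticity extends it to an open dense subset of the connected manifold $\mathbb{S}^{2n}$.

For real $\zeta\neq0$, the zero state gives
$$
N_1N_0=\operatorname{diag}(d,\bar d),\qquad d=\frac2h+i(\zeta-\zeta^{-1}).
$$
For each $n$th root of unity $e^{ik}\neq-1$, the equation $d/\bar d=e^{ik}$ has two real solutions $\zeta\neq\zeta'$. At either of them, $T=T_0$ is scalar in the zero state, so $T_{11}-T_{22}=O(|z|^2)$. Expanding the product to first order in $z$ gives
$$
T_{12}=\frac{2id^{\,n-1}}{\kappa\lambda}\,l_\zeta+O(|z|^3),\qquad
T_{21}=\frac{2i\bar d^{\,n-1}}{\kappa\lambda}\,\overline{l_\zeta}+O(|z|^3),
$$
where
$$
l_\zeta=\sum_{m=0}^{n-1}e^{-ikm}\left[(1+i\kappa^2\zeta)z_{2m}+(\zeta+i\kappa^2)z_{2m+1}\right].
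$$
Since $\det N_j=\mu_j^2+\mu_j^{-2}$ does not depend on the state, the discriminant
$$
\Lambda^2-4\det T=(T_{11}-T_{22})^2+4T_{12}T_{21}
$$
is a function of $\Lambda$. Its quadratic part is a nonzero multiple of $|l_\zeta|^2$.

The forms $l_\zeta$ and $l_{\zeta'}$ are combinations of the $k$th Fourier coefficients of the two sublattices, with determinant $(1+\kappa^4)(\zeta'-\zeta)\neq0$. If $n$ is odd, the $2n$ forms $l_\zeta$ are therefore complex linear coordinates, and their squared moduli are independent.

If $n$ is even, the Fourier mode $z_{j+2}=-z_j$ remains. We add the two functions $Q$ and $\arg\Lambda(\nu_0)$. Their quadratic parts are Hermitian forms invariant under $j\mapsto j+2$, so they do not couple different modes. By (\ref{fact}) and (\ref{tau}), on the remaining mode they equal
$$
n(|z_0|^2+|z_1|^2)\qquad\text{and}\qquad nc(|z_0|^2-|z_1|^2)-2nh\Im(z_1\bar z_0).
$$
These two forms are functionally independent. Theorem \ref{th-1} is proved.

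\subsection{Global existence}\label{s-global}

On $\mathbb{S}$ we have $(1,w,\bar w,|w|^2)\cos\theta=(\cos\theta,z,\bar z,\sin\theta)$. The function $\tau_j$ is linear in $(1,w_j,\bar w_j,|w_j|^2)$, and $|\tau_j|^2$ is linear in the corresponding vectors at $j-1$ and at $j+1$. Hence $\Delta_j$ is a polynomial in $c$, $h$ and $\cos\theta_k,\sin\theta_k,z_k,\bar z_k$ for $|k-j|\leq1$. It is invariant under a common rotation of the $z_k$, and it equals $1$ in the zero state. By Taylor's formula and compactness of $\mathbb{S}$,
\begin{equation}\label{Delta1}
|\Delta_j-1|\leq C_0(\theta_{j-1}+\theta_j+\theta_{j+1})
\end{equation}
on $\mathbb{S}^3$, uniformly for $0\leq h\leq\frac12$.

Use these polynomials and (\ref{bracket}) to extend $K_\pm$ and the vector field to the open set $\{\Delta_j>0\text{ for all }j\}$ of $\ell^2(\mathbb{Z};\mathbb{C})\times\ell^1(\mathbb{Z};\mathbb{R})$. The components $\{z_j,H\}$ and $\{\theta_j,H\}$ are smooth functions of five sites. The first is odd in $z$. The second is even in $z$ and vanishes at $z=0$. The vector field is therefore locally Lipschitz, and it is bounded on bounded sets where the $\Delta_j$ have a positive lower bound. Similarly, $K_\pm$ are of class $C^1$. Picard's theorem gives a unique local solution. It stays in $\mathbb{S}^{\mathbb{Z}}$, because $\mathbb{S}$ is a connected component of the zero set of the Casimir function $2|z|^2-\sin2\theta$.

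The brackets $\{Q,H\}$ and $\{K_\pm,H\}$ vanish on finitely supported states, since such a state can be placed on a long periodic lattice. By continuity they vanish on $\mathcal{M}$. Thus $Q$ and $K_\pm$ are conserved. By (\ref{Delta1}),
$$
\log\Delta_j=K-\sum_{k\neq j}\log\Delta_k\geq K-\sum_k|\Delta_k-1|\geq K-3C_0Q,
$$
which is (\ref{lower}). Since $|z_j|^2\leq\theta_j$, the solution is also bounded in $\ell^2\times\ell^1$. Its velocity is then bounded, so at any finite endpoint of its interval of existence it has a limit in $\mathcal{M}$ and can be continued. Theorem \ref{th-2} is proved.

\subsection{Gauge transformation}\label{s-gauge}

From now on, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb{R};\mathbb{C}^2)$.

\subsubsection{The continuous system}

Define
$$
f=(f_1,f_2)=\mathcal{G}(u,v)=e^{i\Phi}(u,v),\qquad\Phi(x)=\frac12\int_{-\infty}^x(|v|^2-|u|^2)\,dy.
$$
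The map $\mathcal{G}$ preserves the norm. Both $\mathcal{G}$ and its inverse are Lipschitz on bounded subsets of $L^2$. Put
$$
V[f](x)=2\int_{-\infty}^x\Im(\bar f_1f_2)\,dy,\qquad\text{so that}\qquad
\|V[f]-V[\tilde f]\|_{L^\infty}\leq(\|f\|+\|\tilde f\|)\|f-\tilde f\|.
$$
For an $H^2$ solution of (\ref{MTM}), we have $(\partial_t-\partial_x)|v|^2=-(\partial_t+\partial_x)|u|^2=2\Im(\bar uv)$. Hence $(\partial_t+\partial_x)\Phi=|v|^2+V[f]$ and $(\partial_t-\partial_x)\Phi=|u|^2+V[f]$. The local cubic terms cancel, and $f\in C(\mathbb{R};H^2)\cap C^1(\mathbb{R};L^2)$ solves
\begin{equation}\label{gauged}
f_t=\mathcal{D}f+iV[f]f,\qquad\mathcal{D}=-\sigma_3\partial_x+i\sigma_1.
\end{equation}

\subsubsection{The lattice system}

The lattice counterparts of $\Phi$ and $f$ are
$$
\Phi_j=-2\sum_{k<j}s_k\theta_k,\qquad
a_j=\frac{e^{i\Phi_j}w_j}{1+is_j|w_j|^2}=e^{i(\Phi_j-s_j\theta_j)}z_j.
$$
Let $K^0$ and $\Delta_k^0$ be obtained from $K$ and $\Delta_k$ by setting $h=0$ and $c=1$ in (\ref{tau}), with $w$ fixed. Then $\tau_k$ factorizes as $(1+is_k|w_k|^2)(1+g_k)$, where
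$$
g_k=is_ke^{-2is_k\theta_k}w_{k+1}\bar w_{k-1}.
$$
Consequently,
$$
\Delta_k^0=|1+g_k|^2\cos\theta_{k-1}\cos\theta_{k+1},\qquad
K^0=\sum_k\left(\log|1+g_k|^2+2\log\cos\theta_k\right).
$$
The next lemma shows that the singular part $K^0/(4h)$ of the Hamiltonian acts on $a_j$ as an exact difference, to all orders in the amplitude.

\begin{lemma}\label{lem-flux}
At every state with $Q<\infty$ and all $\Delta_k^0>0$,
\begin{equation}\label{flux}
\{a_j,K^0\}=-s_j(J_{j+1}-J_{j-1}),\qquad
J_k=\frac{e^{i\Phi_{k+1}}w_{k+1}}{1+g_k}+\frac{e^{i\Phi_k}w_{k-1}}{1+\bar g_k}.
\end{equation}
Moreover, $|J_k|\leq2(\Delta_k^0)^{-1/2}$.
\end{lemma}

\begin{proof}
The bound follows from $|w|^2\cos\theta\leq1$. We also have
$$
\frac{w_{k+1}}{1+g_k}=\frac{z_{k+1}\cos\theta_{k-1}-is_ke^{2is_k\theta_k}z_{k-1}\sin\theta_{k+1}}{\Delta_k^0},
$$
and a similar formula for the other fraction. So $J_k$ is continuous where $\Delta_k^0>0$, and it is enough to prove (\ref{flux}) when all $w_k$ are finite and $w_j\neq0$.

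Let a prime denote $\{\cdot,K^0\}$. Write $w=w_j$, $s=s_j$, $\theta=\theta_j$, $r=|w|^2$, and
$$
\rho_k=\frac{g_k}{1+g_k},\qquad S=\rho_{j+1}+\bar\rho_{j-1}.
$$
From (\ref{bracket}),
$$
w'=-i(4s\Im\rho_j-2r)w-i(1+r^2)\frac S{\bar w},\qquad
\theta_j'=2\Im(\rho_{j+1}-\rho_{j-1}).
$$
The sum for $\Phi_j'$ telescopes on each sublattice, and gives $\Phi_j'=4s\Im(\rho_j-\rho_{j-1})$. We use
$$
\left(\frac w{1+isr}\right)'=\frac{w'-isw^2\bar w'}{(1+isr)^2},\qquad e^{-2is\theta}=\frac{1-isr}{1+isr}.
$$
The terms containing $\rho_j$ cancel, and we find
$$
e^{-i\Phi_j}a_j'=\frac{i(2r-4s\Im\rho_{j-1})w}{1+isr}+e^{-2is\theta}\left(sw\bar S-\frac{iS}{\bar w}\right).
$$
On the right side, the coefficient of $\rho_{j-1}$ is $-sw$, and that of $\bar\rho_{j-1}$ is $-i/\bar w$. The term without any $\rho$ equals $sw(1-e^{-2is\theta})$. Hence
$$
e^{-i\Phi_j}a_j'=\left[sw(1-\rho_{j-1})-\frac{i\bar\rho_{j-1}}{\bar w}\right]
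-e^{-2is\theta}\left[sw(1-\bar\rho_{j+1})+\frac{i\rho_{j+1}}{\bar w}\right].
$$
Now $1-\rho_k=(1+g_k)^{-1}$, and
$$
-\frac{i\bar\rho_{j-1}}{\bar w}=\frac{se^{-2is\theta_{j-1}}w_{j-2}}{1+\bar g_{j-1}},\qquad
\frac{i\rho_{j+1}}{\bar w}=\frac{se^{2is\theta_{j+1}}w_{j+2}}{1+g_{j+1}}.
$$
Since $\Phi_{k+1}=\Phi_k-2s_k\theta_k$, this is (\ref{flux}).
\end{proof}

\subsection{Convergence for square-integrable data}

For a sequence $y$, let $\mathcal{E}y$ be the pair of step functions with the value $\sqrt{2/h}\,y_j$ on $I_j$, in the first component for even $j$ and in the second for odd $j$. Thus $(u^h,v^h)=\mathcal{E}w$ and $\|\mathcal{E}y\|^2=4\sum_j|y_j|^2$. Put
$$
f^h=\mathcal{E}a,\qquad\eta(t)=\sup_j\theta_j(t).
$$
Fix $Q_*$ with $4Q_*>\|(u_0,v_0)\|^2$. In this subsection, $C$ and the implied constants depend only on $Q_*$.

\subsubsection{Uniform bounds}

For small $h$ we have $Q\leq\sum_j|w_j(0)|^2\leq Q_*$. Since the initial data converge in $L^2$, their squared moduli are uniformly integrable, so $\eta(0)\to0$. By (\ref{Delta1}), for small $h$ we have $|\Delta_j(0)-1|\leq\frac12$ for all $j$. The data therefore lie in $\mathcal{M}$, and $K\geq-6C_0Q$. Then (\ref{lower}) gives
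\begin{equation}\label{delta}
\Delta_j(t)\geq\delta:=e^{-9C_0Q_*}\qquad\text{for all }j,t.
\end{equation}
The polynomial $\Delta_j$ is uniformly Lipschitz in the parameter $h$. So, for small $h$, it remains at least $\delta/2$ along the solution when this parameter is replaced by any $h'\in[0,h]$.

We do not know yet that $\eta(t)$ is small. Whenever $\eta\leq1$, however, we have $|w_k|^2=\theta_k(1+O(\eta))$ and $z_k=w_k(1+O(\eta))$. The phase $\Phi$ of $(u^h,v^h)$ then equals $\Phi_j+O(\eta)$ on $I_j$. Consequently,
\begin{equation}\label{convert}
\|f^h-\mathcal{G}(u^h,v^h)\|+\left|4Q-\|f^h\|^2\right|\leq C\eta\qquad\text{if }\eta\leq1.
\end{equation}

\subsubsection{The equation for the gauged field}

By Theorem \ref{th-2}, $f^h\in C^1(\mathbb{R};L^2)$. The next estimate requires no smallness of $\eta$.

\begin{lemma}\label{lem-weak}
For small $h$, all $t$ and all $\phi\in H^2(\mathbb{R};\mathbb{C}^2)$,
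$$
\left|\langle f^h_t,\phi\rangle+\langle f^h,\mathcal{D}\phi\rangle-\langle iV[f^h]f^h,\phi\rangle\right|
\leq C\left(\sqrt h\,\|\phi\|_{H^2}+\eta\|\phi\|\right).
$$
\end{lemma}

\begin{proof}
Let $m_j=(\sum_{|k-j|\leq2}\theta_k)^{1/2}$, so that $\sum_jm_j^2=5Q$ and $m_j^2\leq5\eta$. Split the Hamiltonian as
$$
H=\frac{K^0}{4h}+W,\qquad W=\sum_kW_k,\qquad W_k=\frac{\log\Delta_k-\log\Delta_k^0}{4h}.
$$
The function $W_k$ is the mean of $\frac14\partial_{h'}\log\Delta_k$ over the parameter values $h'\in[0,h]$. By the remark after (\ref{delta}), its first derivatives are bounded along the solution, uniformly in $h$. In a fixed neighborhood of the zero state it is even in $z$, and its derivatives of each order are bounded uniformly in $h$. Its quadratic part is
$$
-\frac12\Re(z_{k+1}\bar z_k+z_k\bar z_{k-1})+s_k\frac{1-c}{2h}\Im(z_{k+1}\bar z_{k-1}),
$$
where $(1-c)/h=O(h)$. It follows that
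\begin{align}
\{z_j,W\}&=\tfrac i2(z_{j+1}+z_{j-1})+O(hm_j+m_j^3),\label{zW}\\
\{\theta_j,W\}&=-\Im\left(\bar z_j(z_{j+1}+z_{j-1})\right)+O(hm_j^2+m_j^4),\label{thW}\\
b_j&:=J_j-a_{j+1}-a_{j-1}=O(m_j^3).\label{b}
\end{align}
Indeed, when $m_j$ is below a fixed small constant these are Taylor expansions. Otherwise they hold because all their terms are bounded, where for $J_j$ we use Lemma \ref{lem-flux}.

Summing (\ref{thW}) over $k<j$, and noting that each bond occurs twice, we get
$$
\{\Phi_j-s_j\theta_j,W\}=4\sum_{k<j}s_k\Im(\bar z_kz_{k+1})+O(h+\eta).
$$
The interval $[x_k,x_{k+1})$ contributes $4s_k\Im(\bar a_ka_{k+1})$ to the integral defining $V[f^h]$. Since $\bar a_ka_{k+1}=\bar z_kz_{k+1}+O(m_k^4)$, we conclude that
$$
\{\Phi_j-s_j\theta_j,W\}=V[f^h](x)+O(h+\eta)\qquad\text{for }x\in I_j.
$$
Combining this with (\ref{flux}), (\ref{zW}) and (\ref{b}) gives, for $x\in I_j$,
$$
\dot a_j=-s_j\frac{a_{j+2}-a_{j-2}}{4h}+\frac i2(a_{j+1}+a_{j-1})+iV[f^h](x)\,a_j
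-s_j\frac{b_{j+1}-b_{j-1}}{4h}+O((h+\eta)m_j).
$$

We now pass to step functions. The first two terms become $\mathcal{D}_hf^h$, where
$$
\mathcal{D}_h\phi=-\sigma_3\frac{\phi(\cdot+2h)-\phi(\cdot-2h)}{4h}+i\sigma_1\frac{\phi(\cdot+h)+\phi(\cdot-h)}2.
$$
This operator is skew-adjoint, and $\|(\mathcal{D}_h-\mathcal{D})\phi\|\leq Ch\|\phi\|_{H^2}$. The last term has $L^2$ norm $O(h+\eta)$. In the term containing $b$, we move the difference quotient onto $\phi$. Its contribution is then at most
$$
C\sqrt h\,\|\phi_x\|_{L^\infty}\sum_j|b_j|\leq C\sqrt h\,\|\phi\|_{H^2},
$$
because $\sum_jm_j^3\leq(5Q)^{3/2}$.
\end{proof}

\subsubsection{The relative charge}

Let $(\tilde u,\tilde v)$ be an $H^2$ solution of (\ref{MTM}) with $\|(\tilde u,\tilde v)\|^2\leq4Q_*$, and let $\tilde f=\mathcal{G}(\tilde u,\tilde v)$. Define
\begin{equation}\label{E}
E(t)=4Q-2\Re\langle f^h,\tilde f\rangle+\|\tilde f\|^2
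=\|f^h-\tilde f\|^2+4\sum_j(\theta_j-|z_j|^2).
\end{equation}
Every term of the last sum is nonnegative. Moreover,
$$
4|z_j|^2\leq\int_{I_j}|f^h|^2dx\leq2\|f^h-\tilde f\|^2+4h\|\tilde f\|_{L^\infty}^2.
$$
Thus $E$ also controls the concentration of charge at a single site:
\begin{equation}\label{eta}
\eta\leq\tfrac12E+h\|\tilde f\|_{L^\infty}^2.
\end{equation}

The quantities $Q$ and $\|\tilde f\|$ are conserved. So (\ref{gauged}) and Lemma \ref{lem-weak} with $\phi=\tilde f(t)$ give
$$
\left|\frac{dE}{dt}\right|\leq2\left|\Re\langle i(V[f^h]-V[\tilde f])f^h,\tilde f\rangle\right|
+C\sqrt h\,\|\tilde f\|_{H^2}+C\eta.
$$
The potentials are real, so the factor $f^h$ that multiplies their difference can be replaced by $f^h-\tilde f$. The first term is therefore at most $C\|f^h-\tilde f\|^2\leq CE$. With (\ref{eta}) we obtain
$$
\left|\frac{dE}{dt}\right|\leq CE+\tilde C\sqrt h,\qquad|t|\leq T.
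$$
Here $\tilde C$ depends on $\tilde f$ and $T$, but $C$ depends only on $Q_*$.

Let $f=\mathcal{G}(u,v)$. By (\ref{convert}) and $\eta(0)\to0$, we have $E(0)\to\|f(0)-\tilde f(0)\|^2$. Gronwall's inequality, (\ref{E}) and (\ref{eta}) now yield
$$
\limsup_{h\to0}\ \sup_{|t|\leq T}\left(\|f^h(t)-f(t)\|^2+\eta(t)\right)
\leq Ce^{CT}\sup_{|t|\leq T}\|f(t)-\tilde f(t)\|^2.
$$
The left side does not depend on $\tilde f$. The right side can be made arbitrarily small, by density of $H^2$ in $L^2$ and the continuous dependence quoted from \cite{Candy}. Hence $f^h\to f$ in $L^2$ and $\eta\to0$, uniformly on $[-T,T]$. In particular, all $w_j$ stay finite for small $h$. Finally, (\ref{convert}) and the Lipschitz property of $\mathcal{G}^{-1}$ give Theorem \ref{th-3}(a).

\subsection{Second-order accuracy}\label{s-rate}

In the variables $\psi_j$, and with $\pi_j=\psi_{j+1}\bar\psi_{j-1}$, the system (\ref{DMTM}) reads
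\begin{gather*}
i\dot\psi_j=\frac{1+h^2|\psi_j|^4/4}{2h^2}\,\frac{\partial K}{\partial\bar\psi_j},\\
\tau_j=1+\frac{ihcs_j}2(|\psi_j|^2+\pi_j)-\frac{h^2}2(\psi_{j+1}\bar\psi_j+\psi_j\bar\psi_{j-1})+\frac{h^2}4|\psi_j|^2\pi_j.
\end{gather*}
Let $\psi$ be bounded and let $h$ be small, of either sign. The $j$th term of $K$ is its quadratic part plus $h^2$ times a real-analytic function of $(\psi,h)$. At $h=0$ this function equals
\begin{equation}\label{quartic}
|\psi_j|^2\Re\pi_j+\tfrac14\Re(\pi_j^2)-\tfrac14|\psi_j|^4.
\end{equation}
Hence
\begin{equation}\label{psi}
i\dot\psi_j+ics_j\frac{\psi_{j+2}-\psi_{j-2}}{4h}+\frac{\psi_{j+1}+\psi_{j-1}}2
=\mathcal{N}_{s_j}(\psi_{j-2},\dots,\psi_{j+2};h),
\end{equation}
where $\mathcal{N}_{\pm1}$ are real-analytic, including at $h=0$, and vanish at $\psi=0$. Differentiating the sum of the terms (\ref{quartic}) gives, for $p,q\in\mathbb{C}$,
$$
\mathcal{N}_{\pm1}(p,q,p,q,p;0)=|q|^2p.
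$$
The substitution $h\mapsto-h$, $\psi_k\mapsto\psi_{2j-k}$ sends $\tau_k$ to $\bar\tau_{2j-k}$, so it preserves $K$. It also preserves the left side of (\ref{psi}). Thus $\mathcal{N}_{\pm1}$ is unchanged when its five field arguments are reversed and $h$ changes sign.

We insert the samples $\psi_j^*$ in (\ref{psi}). For even $j$, the function
$$
y\mapsto\mathcal{N}_1\left(u(x_j-2y),v(x_j-y),u(x_j),v(x_j+y),u(x_j+2y);y\right)
$$
is even and of class $C^2$, and it equals $(|v|^2u)(x_j)$ at $y=0$. Its value at $y=h$ therefore differs from $(|v|^2u)(x_j)$ by at most
$$
Ch^2M_j,\qquad M_j=\sum_{m=0}^2\ \sup_{|x-x_j|\leq2h}|\partial_x^m(u,v)|.
$$
The same holds for odd $j$, with $u$ and $v$ exchanged. By Taylor's formula and $c=1+O(h^2)$, the error in the linear terms is at most
$$
Ch^2M_j+Ch\int_{x_j-2h}^{x_j+2h}|\partial_x^3(u,v)|\,dx.
$$
The Sobolev inequality on intervals gives $h\sum_jM_j^2\leq C\|(u,v)\|_{H^3}^2$. So the total residual is $O(h^2)$ in the norm $\|y\|_h=(h\sum_j|y_j|^2)^{1/2}$, uniformly for $|t|\leq T$.

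Let $e=\psi-\psi^*$. The linear part of (\ref{psi}) generates a unitary group for $\|\cdot\|_h$, and $\mathcal{N}_{\pm1}$ are Lipschitz on bounded sets, uniformly for small $h$. As long as $\sup_j|e_j|\leq1$, Duhamel's formula and Gronwall's inequality give $\|e(t)\|_h\leq Ch^2$. This implies $\sup_j|e_j|\leq Ch^{3/2}$. For small $h$, the estimate therefore persists on all of $[-T,T]$. Theorem \ref{th-3}(b) is proved.

\section{Conclusion}\label{sec-4}

The system (\ref{DMTM}) is a local Hamiltonian semi-discretization of the laboratory Cauchy problem for the MTM. It has the Lax pair (\ref{N}), (\ref{P}) and a complete set of commuting integrals on periodic lattices. Its solutions approximate every solution of finite charge on bounded time intervals.

Two convergence results for other schemes are close to Theorem \ref{th-3}(a). Killip, Ouyang, Visan and Wu \cite{KOVW} proved that the Ablowitz--Ladik lattice converges to the nonlinear Schr\"odinger equation for $L^2$ data, after the data are cut off at a frequency $h^{-\gamma}$ with $0<\gamma\leq13/18$. No cutoff is needed here. By Lemma \ref{lem-flux}, the singular nonlinear terms form a total difference, and the charge controls their effect on a smooth test function. Li, Zhang and Zhao \cite{LZZ} study $L^2$ convergence of a time-splitting scheme for cubic Dirac equations, using a Glimm-type functional. Their scheme is not designed to preserve integrability.

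The lattice has one limitation that is typical of centered discretizations of Dirac equations. By (\ref{psi}), linear waves with wave number $k$ have frequencies $\Omega$ given by
$$
\Omega^2=\cos^2(kh)+\frac{c^2\sin^2(2kh)}{4h^2}.
$$
This tends to $1+k^2$ for fixed $k$, but it vanishes at the edge $kh=\pi/2$ of the Brillouin zone. Theorem \ref{th-3} shows that these short waves carry vanishing charge on bounded time intervals as $h\to0$. It makes no claim about unbounded times or about the spectral stability of lattice solitons, and we leave these questions open.

\end{document}
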